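\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definitn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{A Short Proof of the Rate Bounds for\\ Weighted Superimposed Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Dai and Milenkovic on the code exponents of weighted superimposed codes (WSCs). It covers Euclidean, $l_1$ and nonnegative $l_1$ codes, and every bound is at least as strong as the original, lower-order terms included. The upper bounds use one signed sum for each support. The lower bounds use one random coding lemma, in which codewords acquire unit norm through an extra coordinate. Norm concentration, subgaussian estimates and normal approximation are not needed. The bounds are uniform in the range of the weights, and for both $l_1$ families the leading term of the lower bound improves from $(\log K)/(4K)$ to $(\log K)/(2K)$, where $K$ is the sparsity.
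\end{abstract}

\section{Introduction}

A superimposed code allows a small set of codewords to be identified from its superposition. The notion goes back to Kautz and Singleton \cite{KS}, who combined binary words by the OR operation. Ericson and Gy\"orfi \cite{EG} studied unit vectors in Euclidean space whose sums, taken at most $K$ at a time, stay a fixed distance apart. They placed the code exponent between $(\log K)/(4K)$ and $(\log K)/K$, to leading order. F\"uredi and Ruszink\'o \cite{FR} later halved the upper bound.

Compressed sensing \cite{Donoho,CT} poses a similar problem for sparse linear combinations with real coefficients. Dai and Milenkovic \cite{DM} connected the two subjects through \emph{weighted superimposed codes} (WSCs), in which the coefficients are bounded integers. Their main theorem states that the Euclidean exponent still lies between $(\log K)/(4K)$ and $(\log K)/(2K)$. Two companion theorems give the bounds $(\log K)/(4K)$ and $(\log K)/K$ for the $l_1$-norm, with and without a nonnegativity constraint on the codewords.

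The Euclidean upper bound in \cite{DM} is obtained by computing the second moment of a random superposition. For the lower bounds, each column of a random matrix is divided by its norm. One must then show that all the norms concentrate, prove a distance estimate for the original matrix, and transfer the estimate to the rescaled matrix. Over the three families this takes eight auxiliary theorems, together with subgaussian tail bounds and the Berry--Esseen theorem.

Our purpose is to prove all three theorems more simply. We retain the framework of sphere packing and random coding from \cite{EG,FR,DM}, including the Gaussian ensemble and the Chernoff bound used in \cite{DM}. Three changes remove most of the work.

\begin{enumerate}
\item \emph{One signed sum per support.} Greedy choice of signs gives a short superposition on every support, and it suffices to pack these. The greedy rule is classical \cite[Ch.~2]{AS}. Ferber, Sah, Sawhney and Zhu \cite[Theorem~1.1]{FSSZ} likewise take one balanced sum per support, to find dependent columns in $\pm1$ matrices.

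\item \emph{An extra coordinate in place of rescaling.} We condition the columns to lie in the unit ball and lift them to the unit sphere by adding a coordinate, a device familiar from coding for the Gaussian channel \cite{Shannon}. Lifting cannot decrease any distance, so no estimate has to be transferred. It also disposes of differences supported on one codeword, after which a single Chernoff parameter serves for all support sizes.

\item \emph{One dominant summand.} For the $l_1$-norm we take nonnegative heavy-tailed entries, and use only the randomness of the summand with the largest scale. This treats both $l_1$ families at once and doubles the lower bound. Heavy-tailed laws have long been used for embeddings into $l_1$ \cite{JS}, including embeddings of sparse vectors \cite{FG}, and maxima of heavy-tailed scales underlie the sketches of \cite{ST,Andoni}.
\end{enumerate}

None of the results just cited is needed in the proofs.

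Section~\ref{sec:app} recalls two applications, and Section~\ref{sec:def} fixes the notation. The theorems are stated and compared with those of \cite{DM} in Section~\ref{sec:main}. Section~\ref{sec:ub} proves the upper bounds, and Sections~\ref{sec:l2} and~\ref{sec:l1} prove the lower bounds. Section~\ref{sec:con} concludes.

\section{Motivating Applications}\label{sec:app}

The choice of norms and sign constraints comes from two settings discussed in \cite{DM}.

\emph{Multiple access}: Each user of an adder channel owns a signature of unit energy, and at most $K$ users transmit at once, each with a small integer amplitude. If distinct superpositions are at Euclidean distance at least $d$, then the users and their amplitudes can be recovered under any noise of norm below $d/2$.

\emph{Microarrays}: A column of the sensing matrix lists the probabilities with which one type of molecule binds to the different probes. It is therefore nonnegative and sums to one. The unknown vector records the quantized concentrations of the few types that are present.

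\section{Definitions and Terminology}\label{sec:def}

Logarithms are natural. Throughout, $t$ and $K$ are positive integers, $d\in(0,1)$, and $p\in\{1,2\}$. We write $\norm{\mathbf b}_0$ for the number of nonzero entries of $\mathbf b$, and put
\[
B_t=\{-t,\dots,t\}\subset\mathbb Z,\qquad
\mathcal B_K=\{\mathbf b\in B_t^N:\ \norm{\mathbf b}_0\le K\}.
\]

\begin{definitn}
The columns of a matrix $\mathbf C\in\mathbb R^{m\times N}$ form an \emph{$l_p$-WSC} with parameters $(N,m,K,d,B_t)$ if each of them has $l_p$-norm one and
\[
\norm{\mathbf C\mathbf b_1-\mathbf C\mathbf b_2}_p\ge d
\qquad\text{for all distinct }\mathbf b_1,\mathbf b_2\in\mathcal B_K.
\]
The code is \emph{nonnegative} if $\mathbf C$ has no negative entry. An $l_2$-WSC is also called a \emph{weighted Euclidean superimposed code} (WESC).
\end{definitn}

If $N_p(m,K,d,B_t)$ is the largest $N$ for which such a code exists, the \emph{asymptotic code exponent} is
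\[
R_p(K,d,B_t)=\limsup_{m\to\infty}\frac{\log N_p(m,K,d,B_t)}{m}.
\]
The exponent of nonnegative codes is denoted by $R_p^+(K,d,B_t)$. Clearly $R_p^+\le R_p$.

\section{On the Code Exponents of WSC Families}\label{sec:main}

The first theorem contains the main theorem of \cite{DM}, and the second contains both of its companions.

\begin{thm}\label{thm:l2}
For all $t\ge1$, $d\in(0,1)$ and $K\ge33$,
\[
\frac{\log(2K+1)-1}{4K}\le R_2(K,d,B_t)\le\frac1K\log\left(1+\frac{2\sqrt K}{d}\right).
\]
\end{thm}

\begin{thm}\label{thm:l1}
For all $d,\gamma\in(0,1)$ there is a $K_0=K_0(d,\gamma)$ such that, for all $t\ge1$ and $K\ge K_0$,
\[
\gamma\,\frac{\log(2K)}{2K}\le R_1^+(K,d,B_t)\le R_1(K,d,B_t)\le\frac1K\log\left(1+\frac{2K}{d}\right).
\]
\end{thm}

\begin{remrk}
With its $o(1)$ terms written out, \cite[Theorem~1]{DM} asserts that for fixed $t$ and large $K$,
\[
\frac{\log(2K)-1}{4K}\le R_2(K,d,B_t)\le\frac1K\log\left(1+\frac{2(t+1)\sqrt K}{d}\right).
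\]
Both inequalities follow from Theorem~\ref{thm:l2}. In \cite[Theorems~2 and~3]{DM}, the upper bound is $K^{-1}\log(1+2tK/d)$, and the lower bounds have the form $(1+o(1))(\log K)/(4K)$ with negative $o(1)$ terms. These follow from Theorem~\ref{thm:l1} with $\gamma=1/2$. Taking $\gamma$ close to one gains a factor approaching two.
\end{remrk}

\begin{remrk}
Neither our bounds nor the thresholds on $K$ involve $t$. Thus $t$ may grow arbitrarily with $K$, and the growth conditions in \cite[Remarks~2 and~3]{DM} can be dropped. Bounds for finite lengths are given by (\ref{eq:packing}) and Lemma~\ref{lem:coding}.
\end{remrk}

\section{Proof of the Upper Bounds by a Choice of Signs}\label{sec:ub}

For any vector $\mathbf x$ and any $\mathbf v$ with $\norm{\mathbf v}_p=1$, there is a sign $s\in\{-1,1\}$ such that
\[
\norm{\mathbf x+s\mathbf v}_p^p\le\norm{\mathbf x}_p^p+1.
\]
For $p=1$ either sign works, and for $p=2$ we take $s\langle\mathbf x,\mathbf v\rangle\le0$.

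Let $\mathbf C$ be an $l_p$-WSC with $N\ge K$, and let $I$ be a set of $K$ column indices. Adding these columns one at a time with signs chosen as above, we obtain a vector $\mathbf b_I\in\{-1,0,1\}^N$ with support $I$ and $\norm{\mathbf C\mathbf b_I}_p\le K^{1/p}$. The vectors $\mathbf b_I$ are distinct members of $\mathcal B_K$. Hence the open $l_p$-balls of radius $d/2$ centered at the points $\mathbf C\mathbf b_I$ are disjoint, and all lie in the ball of radius $K^{1/p}+d/2$ about the origin. Comparing volumes,
\begin{equation}\label{eq:packing}
\left(\frac NK\right)^K\le\binom NK\le\left(1+\frac{2K^{1/p}}{d}\right)^m.
\end{equation}
Take logarithms, divide by $mK$, and let $m\to\infty$. This gives the upper bounds of both theorems.

\section{Proof of the Lower Bound for WESCs}\label{sec:l2}

We first reduce the construction of codes, in either norm, to an inequality for scalar random variables. We then check the inequality for the Gaussian distribution.

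\subsection{Random Codewords of Unit Norm}

\begin{lemma}\label{lem:coding}
Let $X_1,X_2,\dots$ be independent copies of a real random variable $X$ with $\theta:=1-\E|X|^p>0$. Suppose that $\lambda,r>0$ satisfy
\begin{equation}\label{eq:cond}
e^{\lambda d^p}\,\E\left[e^{-\lambda|S|^p}\right]\le e^{-kr},
\qquad S=b_1X_1+\dots+b_kX_k,
\end{equation}
whenever $2\le k\le2K$ and $b_1,\dots,b_k$ are nonzero integers. Then for all $m$ and $t$ there is an $l_p$-WSC with parameters $(N,m+1,K,d,B_t)$, where
\[
N=\left\lfloor\frac{\theta e^{mr}}{8t}\right\rfloor .
\]
In particular, $R_p(K,d,B_t)\ge r$. If $X\ge0$, the code can be taken nonnegative, so that $R_p^+(K,d,B_t)\ge r$.
\end{lemma}

\begin{IEEEproof}
Let $\mathbf H$ be an $m\times N$ matrix whose entries are independent copies of $m^{-1/p}X$. Consider a vector $\mathbf b\in B_{2t}^N$ with $k$ nonzero entries, where $2\le k\le2K$. Then $m\norm{\mathbf H\mathbf b}_p^p$ is a sum of $m$ independent copies of the corresponding $|S|^p$. Markov's inequality and (\ref{eq:cond}) give
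\[
\Pr\left(\norm{\mathbf H\mathbf b}_p<d\right)
\le e^{\lambda md^p}\,\E\left[e^{-\lambda m\norm{\mathbf H\mathbf b}_p^p}\right]
\le e^{-mkr}.
\]
Also by Markov's inequality, each column $\mathbf h_j$ satisfies $\norm{\mathbf h_j}_p\le1$ with probability at least $\theta$. Condition on this holding for every $j$. Because the columns are independent, the conditioning multiplies the probability of an event determined by $k$ columns by at most $\theta^{-k}$. There are at most $(4tN)^k$ vectors $\mathbf b$ with $k$ nonzero entries, so the conditional probability that $\norm{\mathbf H\mathbf b}_p<d$ for some $\mathbf b$ as above is at most
\[
\sum_{k=2}^{2K}\left(\frac{4tNe^{-mr}}{\theta}\right)^k\le\sum_{k=2}^{2K}2^{-k}<\frac12 .
\]
Fix an outcome in which there is no such $\mathbf b$. Form $\mathbf C$ by appending to each column $\mathbf h_j$ the nonnegative coordinate
\[
\left(1-\norm{\mathbf h_j}_p^p\right)^{1/p}.
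\]
The columns of $\mathbf C$ have norm one, and are nonnegative if $X$ is.

The difference $\mathbf b$ of two distinct members of $\mathcal B_K$ lies in $B_{2t}^N$ and has between $1$ and $2K$ nonzero entries. If it has exactly one, then $\mathbf C\mathbf b$ is a nonzero integer multiple of a unit vector, so $\norm{\mathbf C\mathbf b}_p\ge1>d$. Otherwise $\norm{\mathbf C\mathbf b}_p\ge\norm{\mathbf H\mathbf b}_p\ge d$.
\end{IEEEproof}

\subsection{Superpositions of Gaussian Codewords}

Take $p=2$ and $\lambda=1/2$, and let $X$ be a centered Gaussian variable with variance $\sigma^2<1$. Then $S$ is centered Gaussian with variance at least $\sigma^2k$, and
\[
e^{d^2/2}\,\E\left[e^{-S^2/2}\right]
=\frac{e^{d^2/2}}{\sqrt{1+\operatorname{Var}S}}
\le\sqrt{\frac{e}{1+\sigma^2k}}.
\]
Since $e<3$, the right-hand side is below one for all $k\ge2$ when $\sigma$ is close to one. Applying Lemma~\ref{lem:coding} and letting $\sigma\to1$, we obtain
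\[
R_2(K,d,B_t)\ge\min_{2\le k\le2K}g(k),\qquad g(x)=\frac{\log(1+x)-1}{2x}.
\]
The function $g$ first increases and then decreases on $(0,\infty)$, because $2x^2g'(x)=1+\frac{x}{1+x}-\log(1+x)$ decreases from $1$ to $-\infty$. As $g(66)<0.0245<g(2)$, the minimum equals $g(2K)$ for every $K\ge33$. Theorem~\ref{thm:l2} is proved.

\section{Proof of the Lower Bound for General and Nonnegative $l_1$-WSCs}\label{sec:l1}

It suffices to construct nonnegative codes. Given $d$ and $\gamma$, fix $\beta\in(\gamma,1)$ with $\beta/(2-\beta)>d$, and put $c=\beta(1-\beta)$. Let $U,U_1,V_1,U_2,V_2,\dots$ be independent and uniform on $(0,1)$. We apply Lemma~\ref{lem:coding} with $p=1$ and
\[
X_j=2c\,U_jV_j^{-\beta}.
\]
These variables are nonnegative and have mean $\beta<1$. It remains to verify (\ref{eq:cond}).

\subsection{Reduction to One Summand}

\begin{lemma}\label{lem:one}
Put $M_k=\min(V_1,\dots,V_k)$ and $Y_k=c\,UM_k^{-\beta}$. If $S=b_1X_1+\dots+b_kX_k$ with nonzero integers $b_j$, then
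\[
\E\left[e^{-\lambda|S|}\right]\le\E\left[e^{-\lambda Y_k}\right]\qquad\text{for all }\lambda>0.
\]
\end{lemma}

\begin{IEEEproof}
Condition on $V_1,\dots,V_k$, choose $i$ with $V_i=M_k$, and condition further on all $U_j$ with $j\ne i$. Now $S$ is uniform on an interval of length at least $2cM_k^{-\beta}$. It therefore falls in $[-s,s]$ with probability at most $\min(1,sM_k^\beta/c)$, which is the conditional probability that $Y_k\le s$. Averaging gives $\Pr(|S|\le s)\le\Pr(Y_k\le s)$ for every $s\ge0$. Integrating against $\lambda e^{-\lambda s}\,ds$ proves the lemma.
\end{IEEEproof}

\subsection{Superpositions of Heavy-Tailed Codewords}

The density of $M_2$ is $2(1-v)$ on $(0,1)$, so
\[
\E[Y_2]=c\int_0^1v^{-\beta}(1-v)\,dv=\frac{\beta}{2-\beta}>d.
\]
Thus the function $\lambda\mapsto e^{\lambda d}\,\E[e^{-\lambda Y_2}]$, which equals one at zero, has right derivative $d-\E[Y_2]<0$ there. Fix $\lambda>0$ at which it takes a value $\rho<1$. Since $Y_k\ge Y_2$ for $k\ge2$, Lemma~\ref{lem:one} gives
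\begin{equation}\label{eq:small}
e^{\lambda d}\,\E\left[e^{-\lambda|S|}\right]\le\rho\qquad(k\ge2).
\end{equation}
Next, integrating over $U$ and using Jensen's inequality with $\E[M_k]=1/(k+1)$, we have
\[
\E\left[e^{-\lambda Y_k}\right]\le\frac{\E[M_k^\beta]}{\lambda c}\le\frac{(k+1)^{-\beta}}{\lambda c}.
\]
Because $\beta>\gamma$, Lemma~\ref{lem:one} shows that for some $k_0\ge3$,
\begin{equation}\label{eq:large}
e^{\lambda d}\,\E\left[e^{-\lambda|S|}\right]\le k^{-\gamma}\qquad(k\ge k_0).
\end{equation}
The constants $\rho$ and $k_0$ depend only on $d$ and $\gamma$.

Let $r=\gamma\log(2K)/(2K)$, and take $K$ large enough that $\rho\le e^{-k_0r}$. For $2\le k<k_0$, condition (\ref{eq:cond}) follows from (\ref{eq:small}). For $k_0\le k\le2K$ it follows from (\ref{eq:large}), since $(\log x)/x$ decreases for $x\ge3$ and hence $kr\le\gamma\log k$. Lemma~\ref{lem:coding} now gives $R_1^+(K,d,B_t)\ge r$, and Theorem~\ref{thm:l1} is proved.

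\begin{remrk}
The change of distribution also matters when $d$ is close to one. The nonnegative construction in the arXiv version of \cite{DM} has entries $H_j=\sqrt{\pi/2}\,|A_j|$, with $A_j$ standard Gaussian, and the proof of Theorem~10 there uses the inequality $\E|\sum_jb_jH_j|\ge1$. In polar coordinates, however,
\[
\E|H_1-H_2|=\frac\pi2\cdot\frac4\pi\int_0^{\pi/4}(\cos\varphi-\sin\varphi)\,d\varphi=2(\sqrt2-1)<0.83 .
\]
By the law of large numbers, the distance between two normalized columns converges to this value, so that argument does not cover larger $d$. Theorem~\ref{thm:l1} confirms the stated result for every $d\in(0,1)$.
\end{remrk}

\section{Conclusions}\label{sec:con}

We derived the three rate theorems of Dai and Milenkovic from one volume comparison and one random coding lemma. Gaussian entries give the Euclidean lower bound. Nonnegative heavy-tailed entries give both $l_1$ lower bounds, with twice the original leading constant. For each of the three families, the exponent lies between $(\log K)/(2pK)$ and $(\log K)/(pK)$ to leading order, uniformly in $t$. The arguments given here do not close the remaining factor of two.

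\begin{thebibliography}{13}

\bibitem{KS}
W.~Kautz and R.~Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~10, no.~4, pp.~363--377, 1964.

\bibitem{EG}
T.~Ericson and L.~Gy\"orfi, ``Superimposed codes in $\mathbb R^n$,'' \emph{IEEE Trans. Inform. Theory}, vol.~34, no.~4, pp.~877--880, 1988.

\bibitem{FR}
Z.~F\"uredi and M.~Ruszink\'o, ``An improved upper bound of the rate of Euclidean superimposed codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~45, no.~2, pp.~799--802, 1999.

\bibitem{Donoho}
D.~Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~4, pp.~1289--1306, 2006.

\bibitem{CT}
E.~J. Cand\`es and T.~Tao, ``Near-optimal signal recovery from random projections: Universal encoding strategies?'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~12, pp.~5406--5425, 2006.

\bibitem{DM}
W.~Dai and O.~Milenkovic, ``Weighted superimposed codes and constrained integer compressed sensing,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~5, pp.~2215--2229, 2009. Statements and numbering are quoted from arXiv:0806.2682.

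\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 3rd~ed. Wiley, 2008.

\bibitem{FSSZ}
A.~Ferber, A.~Sah, M.~Sawhney, and Y.~Zhu, ``Sparse recovery properties of discrete random matrices,'' arXiv:2203.06115, 2022.

\bibitem{Shannon}
C.~E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, no.~3, pp.~611--656, 1959.

\bibitem{JS}
W.~B. Johnson and G.~Schechtman, ``Embedding $l_p^m$ into $l_1^n$,'' \emph{Acta Math.}, vol.~149, pp.~71--85, 1982.

\bibitem{FG}
O.~Friedland and O.~Gu\'edon, ``Sparsity and non-Euclidean embeddings,'' arXiv:1107.0992, 2011.

\bibitem{ST}
S.~A. Stoev and M.~S. Taqqu, ``Max-stable sketches: Estimation of $l_\alpha$-norms, dominance norms and point queries for non-negative signals,'' arXiv:1005.4344, 2010.

\bibitem{Andoni}
A.~Andoni, ``High frequency moments via max-stability,'' in \emph{Proc. IEEE Int. Conf. Acoustics, Speech and Signal Processing (ICASSP)}, 2017.

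\end{thebibliography}

\end{document}
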